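\documentclass[11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\begin{Large}
{\bf Eigendeformations for complex elliptic strains:\\
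a counterexample to the lower semicontinuity\\
of Griffith energies

}
\end{Large}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether the variational theory of brittle fracture extends from the gradient and the symmetric gradient to all complex elliptic strain operators of first order, as Korn's inequality and the trace theorem do. The answer is negative in every dimension $n\ge3$, already for an isotropic operator. For the trace-free symmetric gradient of tensor fields of sufficiently high order, every integrable field is a limit of fields without elastic strain whose crack area tends to zero. Lower semicontinuity fails even under a uniform bound on the fields. The construction transfers strain to concentrated eigendeformations on infinitely many scales. We also prove that compactness and lower semicontinuity do hold if the non-local energy of the cracks is bounded on all scales at once, and that this property characterizes complex ellipticity.
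\end{abstract}

\section{Introduction}

An elastic body whose cracks have a very small total area still resists deformation, and a crack through the body cannot be imitated by microcracks of smaller area. These two facts underlie the variational formulation of Griffith's theory by Francfort and Marigo \cite{FM}. Mathematically, they express that the bulk and the surface part of the energy are lower semicontinuous.

If the strain is the full gradient, this is Ambrosio's theorem, see \cite[Chapter 4]{AFP}. For the symmetric gradient it was proved by Bellettini, Coscia and Dal Maso \cite{BCD} under a uniform bound on the displacements, and in \cite{DM,CC} without such a bound. Closely related are the piecewise rigidity of cracked bodies which store no elastic energy \cite{CGP,Fr} and the Korn--Poincar\'e inequalities for functions with a small jump set \cite{CCF,CCS}. These results rely, directly or indirectly, on the fact that the strain controls one-dimensional sections of the displacement.

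Much of the theory of uncracked bodies is known not to depend on this fact. Korn and Poincar\'e inequalities, traces and endpoint Sobolev embeddings are available for every strain operator which is \emph{complex elliptic}, that is, whose rigid fields form a finite-dimensional space \cite{Sm,BDG,GR}; see \cite{Ca} for recent work on the corresponding spaces of bounded variation. On the other hand, Arroyo-Rabasa \cite{AR} characterized the operators which admit one-dimensional sections, and many complex elliptic operators are not among them. This leaves the question whether complex ellipticity suffices for a theory of fracture. To our knowledge it has remained open, with or without a uniform bound on the fields.

We show that it does not suffice. The counterexample is a classical operator, the trace-free symmetric gradient acting on trace-free symmetric tensor fields of order $j$. For $j=0$ this is the gradient, for $j=1$ it is the deviatoric strain, and its rigid fields are the conformal Killing tensors, cf.\ \cite{DS}. For large $j$ we prove that the relaxed Griffith energy vanishes identically. Moreover, neither piecewise rigidity nor the Korn--Poincar\'e inequality for small jump sets survives.

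Our starting point is the Eigendamage model of Auer-Volkmann, Beck and Schmidt \cite{ABS}, see also \cite{ABS2}, which extends the Eigenfracture approach of \cite{SFO}. There the strain is split into an elastic part and an eigendeformation, which is charged through a saturating function of its local averages. Compactness is obtained in \cite{ABS} by sorting the cells of a grid into unsaturated ones, on which the eigendeformation is controlled, and saturated ones, which are few and are cut out. We use this mechanism to construct fields. Because of the saturation, an eigendeformation which is concentrated near a set of codimension two costs almost nothing. Complex ellipticity prevents such an eigendeformation from absorbing a given strain completely, but for large $j$ it can absorb all but a very small remainder. We repeat this on every unsaturated cell, on finer and finer scales, and cut out the saturated cells.

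Several other ideas enter the construction. For the Cauchy--Riemann operator, which is not complex elliptic, the phenomenon is familiar from Runge's theorem and from the series of simple fractions of J.~Wolff \cite{Wo}. Our central statement is a Lusin type theorem in the spirit of Alberti \cite{Al}, with an exceptional set of small Hausdorff content instead of small volume. Measuring errors with an exponent less than one recalls the pathologies of Sobolev spaces described by Peetre \cite{Pe}. The passage from Cauchy--Riemann operators to tensors of high order is an elementary instance of the asymptotic commutativity of Toeplitz operators, cf.\ \cite{BG}.

The non-local energy also identifies what remains true. If its saturated value is bounded on all scales simultaneously, then compactness and sharp lower semicontinuity hold for every complex elliptic operator, and for no other operator. The proof replaces sections by a multiscale rigidity estimate along typical segments. It applies in particular to the deviatoric strain. Whether the additional bound can be dropped for this operator is not decided here, and we do not compute the order $j$ at which the counterexamples begin.

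\subsection*{Outline}
Section~\ref{sec:setting} contains the setting and the results, and Section~\ref{sec:prelim} collects facts on complex elliptic operators and trace-free tensors. The positive result is proved in Section~\ref{sec:compact} (compactness) and Section~\ref{sec:below} (estimate from below). Section~\ref{sec:above} contains the construction of the eigendeformations; it can be read directly after Section~\ref{sec:prelim}. The consequences for the Griffith energy and for the minimal Eigendamage energies are drawn in Section~\ref{sec:minimal}.

\section{Setting of the problem and main results}\label{sec:setting}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, let $1<p<\infty$, and let $V$ and $W$ be finite-dimensional Euclidean spaces. A \emph{strain operator} and its symbol are given by
\[
\A u=\sum_{i=1}^nA_i\,\partial_iu,\qquad \A(\zeta)=\sum_{i=1}^n\zeta_iA_i,
\]
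with linear maps $A_i\colon V\to W$. The operator is \emph{complex elliptic} if $\A(\zeta)$ is injective on $V\otimes\C$ for every $\zeta\in\C^n\setminus\{0\}$. We write $\Nu$ for the space of \emph{rigid fields}, i.e., of solutions of $\A\pi=0$ on $\R^n$.

The jump set $J_u$ of a measurable function $u$ consists of the points at which $u$ has two different approximate limits from the two sides of a hyperplane. If $u$ belongs to $SBV(\Omega;V)$, or is weakly differentiable outside a closed null set, then $\A u$ is always formed with the pointwise gradient. The Griffith energy is
\[
F(u)=\int_\Omega|\A u|^p\dd x+\Ha^{n-1}(J_u),\qquad u\in SBV(\Omega;V).
\]
Following \cite{ABS}, we also consider, for $u\in W^{1,p}(\Omega;V)$ and an eigendeformation $g\in L^p(\Omega;W)$,
\begin{equation}\label{eq:Eeps}
E_\varepsilon(u,g)=\int_\Omega|\A u-g|^p\dd x+\frac1\varepsilon\int_\Omega f\Big(\varepsilon\fint_{B(x,\varepsilon)\cap\Omega}|g|\dd y\Big)\dd x,\qquad f(t)=\min\{t,1\}.
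\end{equation}
The minimal energies are $\tilde E_\varepsilon(u)=\inf_gE_\varepsilon(u,g)$, extended by $+\infty$ to $L^1(\Omega;V)$.

Let $V_j$ be the space of trace-free symmetric tensors of order $j$ on $\R^n$. For $u\colon\Omega\to V_j$ we let $\A_ju\colon\Omega\to V_{j+1}$ be the trace-free symmetric part of $\nabla u$. For $n\ge3$ all operators $\A_j$ are complex elliptic, see Lemma~\ref{lem:ell}. We write $Q(y,r)=y+(-r,r)^n$. Our main result states that for large $j$ every smooth field is a strain outside a very thin set.

\begin{theorem}\label{thm:lusin}
Let $n\ge3$ and $n-2<s\le n-1$. There is $j_0=j_0(n,s)$ such that the following holds for $j\ge j_0$. For every $e\in C_c^\infty(\Omega;V_{j+1})$ and every $\delta>0$ there are $v\in C^1_c(\Omega;V_j)$ and countably many cubes $Q(y_i,r_i)$ with
\[
\|v\|_{L^1(\Omega)}\le\delta,\qquad\sum_ir_i^s\le\delta,\qquad \A_jv=e\quad\text{on }\Omega\setminus\bigcup_iQ(y_i,r_i).
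\]
\end{theorem}

To state the consequences for fracture, we call $u$ \emph{strain free} if $u\in SBV(\Omega;V)\cap L^\infty(\Omega;V)$ and $\A u=0$ almost everywhere. We call it \emph{piecewise rigid} if it agrees with a rigid field on each set of a Caccioppoli partition.

\begin{theorem}\label{thm:collapse}
Let $n\ge3$, $j\ge j_0(n,n-1)$, $\A=\A_j$ and $\Omega=(-\frac12,\frac12)^n$.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item Every $u\in L^1(\Omega;V_j)$ is the limit in $L^1$ of strain free fields $u_k$ with $\Ha^{n-1}(J_{u_k})\to0$.
\item There is $C=C(n,j)$ such that, for $a\in V_j\setminus\{0\}$ and $K\ge C|a|$, the field $u=a\chi_{\{x_n>0\}}$ is the limit in $L^1$ of strain free fields $u_k$ with
\[
\|u_k\|_{L^\infty(\Omega)}\le K,\qquad\Ha^{n-1}(J_{u_k})\le C\,(|a|/K)^{1/4}.
\]
\item For every $\delta>0$ there is a strain free field $u$ with $\Ha^{n-1}(J_u)\le\delta$ and $|\{u=\pi\}|\le\delta$ for all $\pi\in\Nu$. If $\delta$ is small, then $u$ is not piecewise rigid.
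\end{enumerate}
\end{theorem}

By (i), the relaxation of $F$ in $L^1$ vanishes. In particular, $F(u)+\|u-u_0\|_{L^1}$ has no minimizer if $u_0$ is smooth on $\overline\Omega$ and not rigid. In (ii) we have $F(u)=1$, so that $F$ is not lower semicontinuous along uniformly bounded sequences either. Statement (iii) excludes an analogue of \cite{CGP}. It also excludes analogues of \cite{CCF,CCS}, which would force a strain free field with a small jump set to be rigid on most of $\Omega$. The Eigendamage energies degenerate in the same way.

\begin{corollary}\label{cor:min}
Under the assumptions of Theorem~\ref{thm:collapse}, the family $\{\tilde E_\varepsilon\}_{\varepsilon>0}$ $\Gamma$-converges to $0$ on $L^1(\Omega;V_j)$.
\end{corollary}

We turn to the positive result. If an eigendeformation is carried by a relatively closed set $\Gamma\subset\Omega$, then its non-local energy in \eqref{eq:Eeps} on the scale $r$ is at most the saturated value
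\[
D_r(\Gamma)=\frac1r\,\big|\{x\in\Omega\colon\dist(x,\Gamma)<r\}\big|.
\]
We consider relatively closed sets $\Gamma_k\subset\Omega$ and fields $u_k\in W^{1,p}_{\rm loc}(\Omega\setminus\Gamma_k;V)$ such that
\begin{equation}\label{eq:bounds}
\|u_k\|_{L^1(\Omega)}+\int_\Omega|\A u_k|^p\dd x+\Ha^{n-1}(\Gamma_k)+\sup_{0<r\le1}D_r(\Gamma_k)\le C_0
\end{equation}
for some constant $C_0$ and all $k$.

\begin{theorem}\label{thm:lsc}
For a strain operator $\A$ the following are equivalent.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item $\A$ is complex elliptic.
\item Every sequence which satisfies \eqref{eq:bounds} has a subsequence along which $u_k$ converges in measure to a field $u$, weakly differentiable outside a closed null set, and
\[
\int_\Omega|\A u|^p\dd x\le\liminf_{k\to\infty}\int_\Omega|\A u_k|^p\dd x,\qquad\Ha^{n-1}(J_u)\le\liminf_{k\to\infty}\Ha^{n-1}(\Gamma_k).
\]
\end{enumerate}
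\end{theorem}

\begin{remark}\label{rmk:open}
The counterexample is stable. For $j\ge j_0$, Theorems~\ref{thm:lusin} and~\ref{thm:collapse} and Corollary~\ref{cor:min} hold for all strain operators from $V_j$ to $V_{j+1}$ which are sufficiently close to $\A_j$, see Remark~\ref{rmk:perturb}. Thus the difficulty cannot be avoided by restricting to generic operators.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Complex elliptic operators.} Let $\A$ be complex elliptic. By \cite{Sm,BDG} there is $m\ge1$ such that all rigid fields are polynomials of degree at most $m$, and for every ball $B$ of radius $r$ and every $u\in W^{1,1}(B;V)$ there is $\pi\in\Nu$ with
\begin{equation}\label{eq:poincare}
\fint_B|u-\pi|\dd x\le Cr\fint_B|\A u|\dd x.
\end{equation}
We also use the interior elliptic estimate
\begin{equation}\label{eq:korn}
\|u\|_{W^{1,p}(B')}\le C(B',B)\big(\|u\|_{L^1(B)}+\|\A u\|_{L^p(B)}\big)\qquad\text{for balls }B'\Subset B.
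\end{equation}
The space $\Nu$ is invariant under translations, dilations and differentiation. Polynomials $q$ of degree at most $m$ satisfy
\begin{equation}\label{eq:poly}
\sup_{B(x,R)}|q|\le C(R/r)^m\fint_{B(x,r)}|q|\dd y\qquad\text{for }R\ge r.
\end{equation}
If a sequence of such polynomials is uniformly bounded on subsets of a fixed ball whose measures stay away from zero, then it has a locally uniformly convergent subsequence.

\paragraph{Densities of measures.} Let $\omega_{n-1}$ be the volume of the unit ball in $\R^{n-1}$. For a finite measure $\mu\ge0$ on $\Omega$ put $\Theta^*(\mu,x)=\limsup_{R\to0}\mu(B(x,R))/(\omega_{n-1}R^{n-1})$. By \cite[Theorem 2.56]{AFP},
\begin{equation}\label{eq:density}
t\,\Ha^{n-1}(E)\le\mu(E)\qquad\text{for all }t>0\text{ and all Borel sets }E\subset\{\Theta^*(\mu,\cdot)\ge t\}.
\end{equation}
Hence $\Theta^*(\mu,\cdot)$ is finite $\Ha^{n-1}$-a.e., and it vanishes $\Ha^{n-1}$-a.e.\ if $\mu$ is absolutely continuous.

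\paragraph{Trace-free tensors.} Let $n\ge3$. We identify a complex symmetric tensor $T$ of order $j$ with the homogeneous polynomial $z\mapsto T(z,\dots,z)$. Trace-free tensors correspond to harmonic polynomials. Every homogeneous polynomial is in a unique way the sum of a harmonic one, its trace-free part, and a multiple of $z\cdot z=\sum_iz_i^2$. The group $O(n)$ acts irreducibly on $V_j\otimes\C$, and
\[
d_j=\dim V_j=\binom{n+j-1}{n-1}-\binom{n+j-3}{n-1},
\]
see \cite[Introduction, \S3]{He}. In particular, $d_j/d_{j+1}\to1$.

\begin{lemma}\label{lem:ell}
For $n\ge3$ the operators $\A_j$ are complex elliptic.
\end{lemma}

\begin{proof}
This is well known. If $\A_j(\zeta)q=0$ with $\zeta\ne0$, then $z\cdot z$ divides $(\zeta\cdot z)q(z)$. The polynomial $z\cdot z$ is irreducible for $n\ge3$, so it divides $q$. As $q$ is harmonic, $q=0$.
\end{proof}

We equip the compact set
\[
\Sigma=\{z\in\C^n\colon z\cdot z=0,\ |z|=1\}
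\]
with its $O(n)$-invariant probability measure. Restriction to $\Sigma$ is a nonzero equivariant map on $V_j\otimes\C$ and is therefore injective. We identify $V_j\otimes\C$ with its image $H_j\subset L^2(\Sigma)$, and we denote by $\Pi_j$ the orthogonal projection onto $H_j$. Since $z\cdot z$ vanishes on $\Sigma$, we have $z_iH_j\subset H_{j+1}$. If a field $u$ with values in $H_j$ is regarded as a function of $(x,z)$, then
\begin{equation}\label{eq:L}
\A_ju=Lu,\qquad\text{where }L=z\cdot\nabla_x.
\end{equation}
For fixed $z$, the operator $L$ is a Cauchy--Riemann operator on the planes parallel to $\re z$ and $\im z$. The next lemma will allow us to treat the different values of $z$ almost independently. Let $X$ be the closed subspace of $C(\Sigma)$ of all $\phi$ with $\phi(cz)=c^{-1}\phi(z)$ for $c\in\C$, $|c|=1$.

\begin{lemma}\label{lem:toeplitz}
For every compact set $\mathcal K\subset X$,
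\[
\lim_{j\to\infty}\sup\big\{\|(1-\Pi_j)(\phi q)\|_{L^2(\Sigma)}\colon\phi\in\mathcal K,\ q\in H_{j+1},\ \|q\|_{L^2(\Sigma)}\le1\big\}=0.
\]
\end{lemma}

\begin{proof}
Let $Z_i\colon H_j\to H_{j+1}$ be multiplication by $z_i$. Then $Z_i^*q=\Pi_j(\bar z_iq)$, and $\sum_iZ_i^*Z_i$ is the identity on $H_j$. The operator $\sum_iZ_iZ_i^*$ on $H_{j+1}$ commutes with $O(n)$ and has trace $d_j$. By Schur's lemma it is $d_j/d_{j+1}$ times the identity. For $q\in H_{j+1}$ it follows that
\[
\sum_i\|(1-\Pi_j)(\bar z_iq)\|^2=\|q\|^2-\sum_i\|Z_i^*q\|^2=\eta_j^2\|q\|^2,\qquad\eta_j^2=1-\frac{d_j}{d_{j+1}}\to0.
\]
Consider a monomial $\phi=z^\alpha\bar z^\beta$ with $|\beta|=|\alpha|+1$. We multiply $q$ by the factors of $\bar z^\beta$ one at a time and project after each step. This shows that $\bar z^\beta q$ has distance at most $(\eta_j+\dots+\eta_{j-|\alpha|})\|q\|$ from $H_{j-|\alpha|}$. The same bound then holds for the distance of $\phi q$ from $H_j$, which proves the claim for $\mathcal K=\{\phi\}$.

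By the Stone--Weierstrass theorem and averaging over $|c|=1$, these monomials span a dense subspace of $X$. Since $\|(1-\Pi_j)(\phi q)\|\le\|\phi\|_\infty\|q\|$, the claim extends to every $\phi\in X$, uniformly on compact sets.
\end{proof}

\section{Compactness}\label{sec:compact}

In this section and the next, $\A$ is complex elliptic unless stated otherwise, and constants may depend on $\A$ and $p$. For $0<t\le1$ we set
\[
\ell(t)=3+|\log t|,\qquad\psi(t)=\frac1{t\,\ell(t)^2},
\]
and $\psi(0)=\infty$. The function $t\,\ell(t)^3$ is increasing and $\psi$ is decreasing.

\begin{Prop}\label{prop:compact}
Assume \eqref{eq:bounds} and let $d_k=\min\{\dist(\cdot,\Gamma_k),1\}$. Up to a subsequence, $d_k$ converges uniformly on $\Omega$ to a function $d_\infty$, the set $\Gamma_\infty=\{d_\infty=0\}$ is a null set, and $\psi(d_k)\to\psi(d_\infty)$ in $L^1(\Omega)$. Moreover, there is $u\in W^{1,p}_{\rm loc}(\Omega\setminus\Gamma_\infty;V)$ with $u_k\to u$ in measure and $\A u_k\rightharpoonup\A u$ in $L^p(\Omega;W)$.
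\end{Prop}

\begin{proof}
The functions $d_k$ are $1$-Lipschitz, so a subsequence converges uniformly. The bound $|\{d_k<r\}|\le C_0r$ for $r\le1$ passes to $d_\infty$. Summing over dyadic layers we obtain
\[
\int_{\{d_k<r\}}\psi(d_k)\dd x\le\frac{CC_0}{\ell(r)},
\]
also for $k=\infty$. Together with the uniform convergence this gives $\psi(d_k)\to\psi(d_\infty)$ in $L^1(\Omega)$. A ball $B\Subset\Omega\setminus\Gamma_\infty$ does not meet $\Gamma_k$ for large $k$. By \eqref{eq:korn} and a diagonal argument, a subsequence of $\{u_k\}_k$ converges weakly in $W^{1,p}$ on all such balls. The remaining assertions follow from Rellich's theorem, since $\Gamma_\infty$ is a null set and $\{\A u_k\}_k$ is bounded in $L^p(\Omega;W)$.
\end{proof}

In particular, the estimate from below of the volume term in Theorem~\ref{thm:lsc} holds.

\section{Estimate from below of the jump term}\label{sec:below}

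We show that a field is close to a single rigid field along most short segments which avoid the crack. It then cannot approximate a jump along such segments.

\subsection{Small values of rigid fields}

\begin{lemma}\label{lem:small}
Let $\gamma=3^{-m}$, let $B$ be a ball of radius $r$, and let $\pi\in\Nu$ and $0<\tau\le1$. The orthogonal projection of $\{x\in B\colon|\pi(x)|<\tau\sup_B|\pi|\}$ onto any hyperplane has measure at most $C\tau^\gamma r^{n-1}$. If $\pi\ne0$, then $\Ha^{n-1}(\{\pi=0\})=0$.
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit ball, that $\sup_B|\pi|=1$ and that $\tau$ is small. All derivatives of $\pi$ are then bounded by $C$ on $B(0,2)$. For $w\in\Nu$ the matrices $\nabla w(x)$ lie in a fixed linear space, which by ellipticity contains no matrix of rank one. Hence some $2\times2$ minor of $\nabla w(x)$ has modulus at least $c|\nabla w(x)|^2$.

Put $\tau_i=\tau^{3^{-i}}$, and let $x\in B$ with $|\pi(x)|<\tau_0$. By Taylor's formula there is a first $i\in\{1,\dots,m\}$ for which some partial derivative of order $i$ exceeds $\tau_i$ in modulus at $x$. With $t=\tau_i$ we find a partial derivative $w\in\Nu$ of $\pi$ of order $i-1$ such that $|w(x)|\le t^3$ and some minor of $\nabla w(x)$ has modulus at least $ct^2$. There are finitely many choices of $i$, of $w$ and of the minor. We fix one and let $E$ be the set of the corresponding points $x$.

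On the $t^3$-neighborhood $E'$ of $E$ we have $|w|\le Ct^3$, and the minor has modulus at least $ct^2/2$. Restrict the two components of $w$ which occur in the minor to a plane parallel to its two coordinate directions. By B\'ezout's theorem, this map takes each value at no more than $m^2$ points with nonzero Jacobian. By the area formula the plane meets $E'$ in a set of area at most $Ct^6/t^2$, so that $|E'|\le Ct^4$. A line which meets $E$ meets $E'$ in a set of length at least $t^3$. The projection of $E$ therefore has measure at most $Ct\le C\tau^\gamma$.

At a zero of $\pi\ne0$, some partial derivative $w$ of order at least zero satisfies $w=0$ and $\nabla w\neq0$, so $\nabla w$ has rank at least two. Thus $\{\pi=0\}$ lies in finitely many submanifolds of dimension $n-2$.
\end{proof}

\subsection{Rigidity along segments}

Given $x_0\in\Omega$, a unit vector $\xi$, $R>0$ and $0<\tau\le1$, we write
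\begin{equation}\label{eq:segments}
U=\{y\in\xi^\perp\colon|y|<R\},\qquad S_y=\{x_0+y+t\xi\colon|t|\le\tau R\}\quad\text{for }y\in U.
\end{equation}

\begin{Prop}\label{prop:segments}
Let $\alpha=(p-1)/(3p)$. There are $R_0,C>0$ with the following property. Let $\Gamma\subset\Omega$ be relatively closed, $d=\dist(\cdot,\Gamma)$ and $u\in W^{1,p}_{\rm loc}(\Omega\setminus\Gamma;V)$. Suppose that $d(x_0)\le R\le R_0$ and $B(x_0,3R)\Subset\Omega$. Then there is a set $Y\subset U$ with
\begin{equation}\label{eq:Y}
\Ha^{n-1}(Y)\le C\int_{B(x_0,3R)}\big(\psi(d)+R^{p\alpha}|\A u|^p\big)\dd x
\end{equation}
such that $G=\{y\in U\setminus Y\colon S_y\cap\Gamma=\emptyset\}$ satisfies
\begin{equation}\label{eq:G}
\int_G\ \inf_{\pi\in\Nu}\int_{S_y}|u-\pi|\dd\Ha^1\dd y\le CR^{n+\alpha}.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: Local rigid fields.} We partition $\R^n\setminus\overline\Gamma$ into half-open dyadic Whitney cubes $Q$ with side lengths $r_Q$ such that $4\sqrt n\,r_Q\le d\le Cr_Q$ on $Q$. From now on a cube is one of these which meets $\bigcup_{y\in U}S_y$. On this union we have $d\le3R$. Let $B_Q$ and $B_Q^*$ be the balls concentric with $Q$ of radii $\sqrt n\,r_Q$ and $r_Q\ell(r_Q)^3$. The balls $B_Q$ lie in $B(x_0,3R)$, have positive distance from $\Gamma$, and have bounded overlap. Let $\pi_Q$ be given by \eqref{eq:poincare} on $B_Q$, and put $\bar u=\pi_Q$ on $Q$.

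We call $Q$ \emph{tame} if $r_Q\fint_{B_Q}|\A u|\dd x\le r_Q^{2\alpha}$. If the closures of two tame cubes $Q,Q'$ share a point $x$, then their sizes are comparable and $B(x,cr_Q)\subset B_Q\cap B_{Q'}$. Therefore
\begin{equation}\label{eq:neighbors}
\fint_{B(x,cr_Q)}|\pi_Q-\pi_{Q'}|\dd y\le Cr_Q^{2\alpha}.
\end{equation}

\emph{Step 2: The exceptional set.} Let $A=6n/\gamma$, and let $Y$ be the set of all $y\in U$ for which one of the following conditions fails.
\begin{enumerate}[label=(\alph*)]
\item Every cube which meets $S_y$ is tame.
\item $\Ha^1(S_y\cap\{d\le\rho\})\le\rho\,\ell(\rho)^2$ for all $\rho=2^{-i}$, $i\ge0$.
\item If $r_Q\le r_{Q'}$ and $B_Q^*\cap B_{Q'}^*\ne\emptyset$, then
\[
\sup_{B_Q^*}|\pi_Q-\pi_{Q'}|\le\ell(r_Q)^A\,|\pi_Q(x)-\pi_{Q'}(x)|\qquad\text{for all }x\in S_y\cap B_Q^*.
\]
\end{enumerate}
By H\"older's inequality, a cube which is not tame satisfies $r_Q^{n-1}\le Cr_Q^{p\alpha}\int_{B_Q}|\A u|^p\dd x$. This bounds the set on which (a) fails by the second term in \eqref{eq:Y}. For (b) we use Chebyshev's inequality and Fubini's theorem; the resulting bound is the first term in \eqref{eq:Y}, because the sum of $\psi(\rho)$ over the dyadic numbers $\rho\in[d,1]$ is at most $C\psi(d)$. Finally, for fixed $Q$ at most $C\ell(r_Q)^{3n+1}$ cubes $Q'$ occur in (c). By Lemma~\ref{lem:small}, condition (c) fails on a set of measure at most
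\[
C\sum_Q\ell(r_Q)^{3n+1}\,\ell(r_Q)^{-A\gamma}\big(r_Q\ell(r_Q)^3\big)^{n-1}=C\sum_Qr_Q^n\,\psi(r_Q)\le C\int_{B(x_0,3R)}\psi(d)\dd x.
\]
This proves \eqref{eq:Y}.

\emph{Step 3: Joining two intervals.} Fix $y\in G$. The segment $S_y$ meets only finitely many cubes. For a closed subinterval $I\subset S_y$, we call a cube a \emph{leader} of $I$ if it has maximal size among the cubes which meet $I$. We set
\[
\err(I)=\min\Big\{\sup_I|\bar u-\pi_Q|\colon Q\text{ is a leader of }I\Big\}.
\]
If $Q$ is a leader of $I$, then $d\le Cr_Q$ on $I$. By (b) the length of $I$ is at most $Cr_Q\ell(r_Q)^2$, so that $I\subset B_Q^*$ if $R_0$ is small.

Suppose that $I$ and $I'$ share a point $x$. Let $Q$ and $Q'$ be optimal leaders, say with $r_Q\le r_{Q'}$. Then $Q'$ is a leader of $I\cup I'$, the point $x$ lies in $B_Q^*\cap B_{Q'}^*$, and $|\pi_Q(x)-\pi_{Q'}(x)|\le\err(I)+\err(I')$. Condition (c) now bounds $\pi_Q-\pi_{Q'}$ on all of $I$. Since $r_Q\ge c\,d(x)$, we obtain
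\begin{equation}\label{eq:join}
\err(I\cup I')\le C\,\ell(d(x))^A\max\{\err(I),\err(I')\}.
\end{equation}

\emph{Step 4: For every integer $i$ with $2^{-i}\le6R$ and every closed interval $I\subset S_y$,}
\begin{equation}\label{eq:claim}
d\le2^{-i}\ \text{ on }I\qquad\Longrightarrow\qquad\err(I)\le2^{-\alpha i}.
\end{equation}
For large $i$ there is no such interval, since $d$ has a positive minimum on $S_y$. We may therefore argue by downward induction and assume \eqref{eq:claim} for
\[
i'=i+\lceil\eta i\rceil,\qquad\text{where }\eta=\frac{\alpha}{2m+4}.
\]
Put $\rho=2^{-i'}$. Let $d\le2^{-i}$ on $I$. If $d\le\rho$ on $I$, there is nothing to prove. Otherwise consider the components of $I\cap\{d<\rho\}$ which contain a point with $d\le\rho/2$. Each of them has length at least $\rho/2$, so by (b) there are at most $2\ell(\rho)^2$. Their closures and the closed intervals between them divide $I$ into at most $Ci^2$ pieces, and consecutive pieces share a point at which $d=\rho$.

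We claim that $\err(J)\le2^{-\alpha i'}$ for every piece $J$. For the closures of the components this is the induction hypothesis. On any other piece we have $d\ge\rho/2$. By (b) its length is at most $CT\rho$ with $T=i^22^{\eta i}$, so it meets at most $CT$ cubes. For two consecutive cubes along $J$, (a), \eqref{eq:neighbors} and \eqref{eq:poly} give $\sup_J|\pi_Q-\pi_{Q'}|\le CT^m2^{-2\alpha i}$. Hence
\[
\err(J)\le CT^{m+1}2^{-2\alpha i}\le2^{-\alpha i'}.
\]
The last inequality holds for small $R_0$, because then $i$ is large and $(m+1+\alpha)\eta\le\alpha/2$.

We now join the pieces in pairs, then the resulting intervals in pairs, and so on. This takes at most $C\log i$ rounds, and by \eqref{eq:join} each round multiplies the largest error by at most $Ci^A$. For small $R_0$ we conclude that
\[
\err(I)\le(Ci^A)^{C\log i}\,2^{-\alpha\eta i}\,2^{-\alpha i}\le2^{-\alpha i}.
\]

\emph{Step 5: Conclusion.} Since $d\le3R$ on $S_y$, Step 4 gives $\err(S_y)\le(6R)^\alpha$ for all $y\in G$. Moreover, by (a) and \eqref{eq:poincare},
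\[
\int_G\int_{S_y}|u-\bar u|\dd\Ha^1\dd y\le\sum_{Q\text{ tame}}\int_Q|u-\pi_Q|\dd x\le C\sum_Qr_Q^{n+2\alpha}\le CR^{n+2\alpha}.
\]
These two estimates imply \eqref{eq:G}.
\end{proof}

\subsection{Conclusion and proof of Theorem~\ref{thm:lsc}}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
\emph{Step 1: {\rm(i)} implies {\rm(ii)}.} We pass to the subsequence of Proposition~\ref{prop:compact}. We may also assume that $\Ha^{n-1}\llcorner\Gamma_k\overset{*}{\rightharpoonup}\mu$ and $|\A u_k|^p\mathcal L^n\overset{*}{\rightharpoonup}\mu'$ in $\Omega$. By \eqref{eq:density} it suffices to show that $\Theta^*(\mu,x_0)\ge1$ for $\Ha^{n-1}$-a.e.\ $x_0\in J_u$. Sobolev functions have $\Ha^{n-1}$-negligible jump sets, so we may suppose that
\begin{equation}\label{eq:typical}
x_0\in\Gamma_\infty,\qquad\Theta^*(\mu',x_0)<\infty,\qquad\Theta^*(\psi(d_\infty)\mathcal L^n,x_0)=0.
\end{equation}
Let $\xi$ be the normal and $a^+\ne a^-$ the approximate limits at $x_0$, and let $u^0=a^\pm$ on $\{\pm(x-x_0)\cdot\xi>0\}$. Fix $0<\tau\le1$ and use the notation \eqref{eq:segments}. For small $R$ and large $k$, Proposition~\ref{prop:segments} applies to $(u_k,\Gamma_k)$ and yields sets $Y_k$ and $G_k$. By \eqref{eq:Y} and \eqref{eq:typical},
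\[
\limsup_{k\to\infty}\Ha^{n-1}(Y_k)=o(R^{n-1})\qquad\text{as }R\to0.
\]
A nonconstant step function on an interval is not a limit in measure of polynomials of degree at most $m$. By scaling there is $c_1=c_1(a^\pm,m)>0$ such that
\[
\int_{S_y}\min\{|\pi-u^0|,1\}\dd\Ha^1\ge c_1\tau R\qquad\text{for all }y\in U\text{ and }\pi\in\Nu.
\]
The triangle inequality and \eqref{eq:G} give
\[
c_1\tau R\,\Ha^{n-1}(G_k)\le CR^{n+\alpha}+\int_{B(x_0,2R)}\min\{|u_k-u^0|,1\}\dd x.
\]
As $u_k\to u$ in measure and $x_0\in J_u$, we also get $\limsup_k\Ha^{n-1}(G_k)=o(R^{n-1})$.

For $y\in U\setminus(Y_k\cup G_k)$ the segment $S_y$ meets $\Gamma_k$. Projections do not increase $\Ha^{n-1}$, and so
\[
\mu\big(\overline{B}(x_0,(1+\tau)R)\big)\ge\limsup_{k\to\infty}\Ha^{n-1}\big(U\setminus(Y_k\cup G_k)\big)\ge(\omega_{n-1}-o(1))R^{n-1}.
\]
Letting first $R\to0$ and then $\tau\to0$, we obtain $\Theta^*(\mu,x_0)\ge1$.

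\emph{Step 2: {\rm(ii)} implies {\rm(i)}.} Suppose that $\A(\zeta)w=0$ with $\zeta\ne0$ and $w\ne0$. We may assume that $0\in\Omega$ and $\re w\ne0$. After multiplying $\zeta$ by a scalar, either $\zeta$ is real or $\re\zeta$ and $\im\zeta$ are linearly independent. Let $u_k(x)=\re\big(\tanh(k\,\zeta\cdot x)\,w\big)$, and let $\Gamma_k$ be the set of poles of $\tanh(k\,\zeta\cdot x)$ in $\Omega$. This set lies in finitely many planes of dimension $n-2$ inside the hyperplane $\{\re\zeta\cdot x=0\}$. Thus $\Ha^{n-1}(\Gamma_k)=0$, and $D_r(\Gamma_k)$ is bounded uniformly in $r$ and $k$. Furthermore $\A u_k=0$ outside $\Gamma_k$. Since the poles are simple, $u_k$ converges in $L^1$ to $\operatorname{sign}(\re\zeta\cdot x)\re w$. This field jumps across a hyperplane, so (ii) fails.
\end{proof}

\section{Estimate from above: construction of the eigendeformations}\label{sec:above}

In this section $n\ge3$ and $s\in(n-2,n-1]$ are fixed. We set
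\[
\theta=\frac{s-n+2}{4},\qquad N=\lceil3/\theta\rceil,\qquad P=2\cdot4^n.
\]
We work with complex tensors. Their modulus, and more generally that of a function of $z\in\Sigma$, is the norm of $L^2(\Sigma)$. Until the proof of Theorem~\ref{thm:lusin}, constants $C$ depend only on $n$ and $s$ unless indicated otherwise. It is essential that they do not depend on $j$.

An \emph{atom of amplitude $a$ on the cell $Q(y,r)$} is a field $e\in C^N(\R^n;H_{j+1})$ which vanishes outside $Q(y,r)$ and satisfies
\begin{equation}\label{eq:atom}
r^{|\alpha|}\,|\partial^\alpha e|\le a\qquad\text{for all multi-indices }|\alpha|\le N.
\end{equation}
We call $Q(y,2r)$ its doubled cell. Multiplication by a partition of unity $\{\varphi(\cdot/r-k)\}_{k\in\Z^n}$ with a fixed $\varphi\in C_c^\infty(Q(0,1))$ gives the following observation.

\begin{lemma}\label{lem:split}
Let $e\in C^N_c(\R^n;H_{j+1})$ satisfy \eqref{eq:atom}. Then $e$ is a sum of atoms of amplitude $Ca$, one on each cell $Q(y,r)$, $y\in r\Z^n$, which meets the support of $e$. No point lies in more than $4^n$ of the doubled cells.
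\end{lemma}

\subsection{A single correction}

\begin{Prop}\label{prop:step}
For every $\kappa\in(0,1)$ there are $j_0$ and $C_1$ such that the following holds for $j\ge j_0$. For every atom $e$ of amplitude $1$ on $Q(0,1)$ there is $v\in C_c^\infty(Q(0,2);H_j)$ with $\|v\|_{C^{N+1}}\le C_1$ such that $e-\A_jv$ is a finite sum of atoms of amplitudes $a_i$ on cells $Q(y_i,r_i)$, and
\begin{equation}\label{eq:contract}
\sum_ir_i^s\,a_i^\theta\le\kappa,\qquad\sum_ir_i^{n+1}a_i\le\frac12.
\end{equation}
The doubled cells are contained in $Q(0,2)$, and no point lies in more than $P$ of them.
\end{Prop}

\begin{proof}
We use three parameters $\lambda,h,t\in(0,\frac14)$ with $h\le\lambda$. They are chosen in Step~5, independently of $e$ and $j$.

\emph{Step 1: Smoothing.} Fix $\varrho\in C_c^\infty(Q(0,1))$ with integral one and vanishing moments of orders $1,\dots,N$. Let $e_\lambda=\lambda^{-n}\varrho(\cdot/\lambda)*e$. This field takes values in $H_{j+1}$ and vanishes outside $Q(0,1+\lambda)$. We have $\|e_\lambda\|_{C^N}\le C$ and $\|e_\lambda\|_{C^{2N+3}}\le C(\lambda)$, and Taylor's formula gives
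\begin{equation}\label{eq:smooth}
\lambda^{|\alpha|}\,|\partial^\alpha(e-e_\lambda)|\le C\lambda^N\qquad\text{for }|\alpha|\le N.
\end{equation}

\emph{Step 2: The eigendeformation.} For a pair $I=(i_1,i_2)$ with $1\le i_1<i_2\le n$ write $x_I=(x_{i_1},x_{i_2})$, $z_I=(z_{i_1},z_{i_2})$ and $\Delta_I(z)=|\im(\bar z_{i_1}z_{i_2})|$. For $z\in\Sigma$ the vectors $\re z$ and $\im z$ are orthogonal and have length $1/\sqrt2$, so that $\sum_I\Delta_I^2=\frac14$. The functions $(\Delta_I-\frac1{2n})_+$ thus have a positive sum on $\Sigma$. Dividing by this sum we obtain a continuous partition of unity $\{\chi_I\}_I$ with $\chi_I(cz)=\chi_I(z)$ for $|c|=1$. Taking the imaginary parts of $\bar z_{i_1}(k\cdot z_I)$ and $\bar z_{i_2}(k\cdot z_I)$, we see that
\begin{equation}\label{eq:symbol}
|k\cdot z_I|\ge\Delta_I(z)\,|k|\ge\frac{|k|}{2n}\qquad\text{for }k\in\Z^2\text{ and }z\in\operatorname{supp}\chi_I.
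\end{equation}
Fix $b_*\in C_c^\infty((-1,1)^2)$ with $b_*\ge0$ and integral one, and let $b$ be the $\Z^2$-periodization of $t^{-2}b_*(\cdot/t)$. Its Fourier coefficients $\hat b_k$ decay rapidly and satisfy $|\hat b_k|\le\hat b_0=1$. We define the eigendeformation
\[
g(x,z)=\beta(x,z)\,e_\lambda(x,z),\qquad\beta(x,z)=\sum_I\chi_I(z)\,b(x_I/h).
\]
It vanishes unless $x_I\in h\Z^2+(-th,th)^2$ for some $I$, and
\begin{equation}\label{eq:g}
(th)^{|\alpha|}\,|\partial^\alpha g|\le Ct^{-2}\qquad\text{for }|\alpha|\le N.
\end{equation}

\emph{Step 3: Solving for each $z$.} For integers $\nu\ge0$ let
\[
\beta_\nu(x,z)=-\sum_I\chi_I(z)\sum_{k\in\Z^2\setminus\{0\}}\hat b_k\Big(\frac{h}{2\pi\iu\,k\cdot z_I}\Big)^{\nu}\exp\Big(\frac{2\pi\iu\,k\cdot x_I}{h}\Big).
\]
By \eqref{eq:symbol}, these functions and all their $x$-derivatives are continuous on $\R^n\times\Sigma$. With $L$ as in \eqref{eq:L} they satisfy
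\[
\beta_0=1-\beta,\qquad L\beta_{\nu+1}=\beta_\nu,\qquad\beta_\nu(x,cz)=c^{-\nu}\beta_\nu(x,z)\quad\text{for }|c|=1.
\]
Put $M=N+3$ and
\[
w=\sum_{\nu=0}^{M-1}(-1)^\nu\beta_{\nu+1}\,L^\nu e_\lambda.
\]
When we apply $L$, the sum telescopes, and we get
\begin{equation}\label{eq:telescope}
e_\lambda-Lw=g+\sigma,\qquad\text{where }\sigma=(-1)^M\beta_M\,L^Me_\lambda.
\end{equation}
For $|\alpha|\le N$, estimate \eqref{eq:symbol} gives $\sup_{x,z}|\partial^\alpha\beta_M|\le Ch^3\sum_{k\ne0}|k|^{-3}\le Ch^3$. Therefore
\begin{equation}\label{eq:sigma}
\|\sigma\|_{C^N}\le C(\lambda)\,h^3,
\end{equation}
with a constant which is independent of $t$.

\emph{Step 4: Projection onto tensors.} The function $w(x,\cdot)$ need not belong to $H_j$, and we set $v=\Pi_jw$. This field is smooth, vanishes outside $Q(0,1+\lambda)$, and satisfies $\|v\|_{C^{N+1}}\le C(\lambda,h,t)$. Expanding the powers of $L$, we can write
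\[
w(x,z)=\sum_{|\alpha|<M}\Phi_\alpha(x,z)\,\partial^\alpha e_\lambda(x,z),
\]
where $\Phi_\alpha$ is a constant multiple of $z^\alpha\beta_{|\alpha|+1}$. The functions $\partial_x^{\alpha'}\Phi_\alpha(x,\cdot)$ with $|\alpha'|\le N+1$ and $x\in[-2,2]^n$ form a compact subset of $X$, which depends on $h$ and $t$ but not on $e$ or $j$. All $x$-derivatives of $e_\lambda$ take values in $H_{j+1}$. By the product rule and Lemma~\ref{lem:toeplitz} there are numbers $\epsilon_j=\epsilon_j(\lambda,h,t)$, independent of $e$, with
\begin{equation}\label{eq:commutator}
\|L(w-v)\|_{C^N}\le\epsilon_j,\qquad\lim_{j\to\infty}\epsilon_j=0.
\end{equation}
We apply $\Pi_{j+1}$ to \eqref{eq:telescope} and use that $\Pi_{j+1}Lv=\A_jv$. This yields
\begin{equation}\label{eq:decomp}
e-\A_jv=e'+\Pi_{j+1}g,\qquad\text{where }e'=(e-e_\lambda)+\Pi_{j+1}\big(\sigma+L(w-v)\big).
\end{equation}

\emph{Step 5: Counting the cells.} Suppose that
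\begin{equation}\label{eq:requirements}
C(\lambda)h^3\le\lambda^N\qquad\text{and}\qquad\epsilon_j\le\lambda^N,
\end{equation}
with the constant from \eqref{eq:sigma}. By \eqref{eq:smooth}, \eqref{eq:sigma} and \eqref{eq:commutator}, the field $e'$ then satisfies \eqref{eq:atom} with $r=\lambda$ and $a=C\lambda^N$. Lemma~\ref{lem:split} splits it into at most $C\lambda^{-n}$ atoms. They contribute to the two sums in \eqref{eq:contract} at most
\begin{equation}\label{eq:first}
C\lambda^{s-n+N\theta}\le C\lambda\qquad\text{and}\qquad C\lambda^{N+1}.
\end{equation}
By \eqref{eq:g}, the field $\Pi_{j+1}g$ satisfies \eqref{eq:atom} with $r=th$ and $a=Ct^{-2}$. Its support lies within distance $2th$ of at most $Ch^{-2}$ planes of dimension $n-2$. Lemma~\ref{lem:split} splits it into at most $Ch^{-2}(th)^{2-n}$ atoms, which contribute at most
\begin{equation}\label{eq:second}
Ch^{-2}(th)^{s-n+2}\,t^{-2\theta}\le Ch^{-2}t^{2\theta}\qquad\text{and}\qquad Ch^{-2}(th)^3\,t^{-2}=Cth.
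\end{equation}
We first choose $\lambda$ so that both terms in \eqref{eq:first} are at most $\kappa/4$. Next we choose $h$ according to \eqref{eq:requirements}, and then $t$ so that both terms in \eqref{eq:second} are at most $\kappa/4$. Finally we choose $j_0$ so that $\epsilon_j\le\lambda^N$ for $j\ge j_0$. This proves \eqref{eq:contract}. All doubled cells lie in $Q(0,1+4\lambda)$, and each of the two families has overlap at most $4^n$.
\end{proof}

\begin{remark}\label{rmk:perturb}
If a strain operator $\A$ from $V_j$ to $V_{j+1}$ is sufficiently close to $\A_j$, then $\|(\A_j-\A)v\|_{C^N}\le\lambda^N$, and this term can be added to $e'$ in \eqref{eq:decomp}. Proposition~\ref{prop:step} thus holds for $\A$. What follows uses only this proposition and complex ellipticity, which is an open condition. This proves Remark~\ref{rmk:open}.
\end{remark}

\subsection{Iteration on the unsaturated cells}

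We now fix $q=1/(2P)$ and $\kappa=q^\theta/2$. The corresponding number $j_0$ in Proposition~\ref{prop:step} is the number $j_0(n,s)$ of Theorem~\ref{thm:lusin}.

\begin{Prop}\label{prop:iterate}
Let $j\ge j_0$ and $\Lambda\ge1$, and let $e$ be an atom of amplitude $a$ on $Q(y,r)$. There are a field $v\in C^1(\R^n;H_j)$ which vanishes outside $Q(y,2r)$ and countably many cubes $Q(y_i,r_i)\subset Q(y,2r)$ such that $\A_jv=e$ outside these cubes and
\[
\sum_ir_i^s\le\Lambda^{-\theta}r^s,\qquad\|v\|_{L^\infty}\le C\Lambda\,ar,\qquad\|v\|_{L^1}\le Car^{n+1}.
\]
\end{Prop}

\begin{proof}
By scaling we may assume that $y=0$ and $a=r=1$. We define generations of atoms. Generation $0$ consists of $e$. An atom $e^*$ of generation $l$, with amplitude $a^*$ and cell $Q(y^*,r^*)$, is called \emph{saturated} if $a^*>\Lambda q^l$. Saturated atoms are left as they are. If $e^*$ is unsaturated, we apply Proposition~\ref{prop:step} to $e^*(y^*+r^*\cdot)/a^*$ and scale back. This gives a corrector $v^*$, supported in the doubled cell, with
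\[
|v^*|\le C_1a^*r^*,\qquad|\nabla v^*|\le CC_1a^*.
\]
Moreover, $e^*-\A_jv^*$ is a sum of atoms with amplitudes $a^*a_i$ and sizes $r^*r_i$. These atoms belong to generation $l+1$.

By induction, all doubled cells lie in $Q(0,2)$, no point lies in more than $P^l$ doubled cells of generation $l$, and
\begin{equation}\label{eq:generation}
\sum_{\text{generation }l}(r^*)^s(a^*)^\theta\le\kappa^l,\qquad\sum_{\text{generation }l}(r^*)^{n+1}a^*\le2^{-l}.
\end{equation}
Let $Q(y_i,r_i)$ be the cells of all saturated atoms. The atom $e$ is unsaturated, so the first estimate in \eqref{eq:generation} gives
\[
\sum_ir_i^s\le\sum_{l\ge1}(\Lambda q^l)^{-\theta}\kappa^l=\Lambda^{-\theta}.
\]
Let $v_l$ be the sum of the correctors of the unsaturated atoms of generation $l$. Since $Pq=\frac12$, the overlap bound and the second estimate in \eqref{eq:generation} imply
\[
\|v_l\|_{C^1}\le C\Lambda\,2^{-l},\qquad\|v_l\|_{L^1}\le C\,2^{-l}.
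\]
Hence $v=\sum_lv_l$ converges in $C^1$ and satisfies the asserted bounds. Outside the saturated cells, $e-\A_j(v_0+\dots+v_{l-1})$ is the sum of the unsaturated atoms of generation $l$. This sum is bounded by $P^l\Lambda q^l=\Lambda2^{-l}$. Letting $l\to\infty$, we obtain $\A_jv=e$ there.
\end{proof}

The operator $\A_j$ maps real tensors to real tensors. If $e$ is real, we may therefore replace $v$ by its real part, taken as a tensor, and obtain a field with values in $V_j$. From now on $j$ is fixed, constants may depend on it, and the choice of norms on $V_j$ and $V_{j+1}$ is irrelevant.

\begin{proof}[Proof of Theorem~\ref{thm:lusin}]
For small $r$, Lemma~\ref{lem:split} splits $e$ into at most $C(e)r^{-n}$ real atoms of size $r$ and amplitude $C(e)$, whose doubled cells are compactly contained in $\Omega$. We apply Proposition~\ref{prop:iterate} to each of them and add the resulting fields. This gives $v\in C^1_c(\Omega;V_j)$ with $\|v\|_{L^1}\le C(e)r$, and $\A_jv=e$ outside a family of cubes with $\sum_ir_i^s\le C(e)r^{s-n}\Lambda^{-\theta}$. It remains to choose first $r$ small and then $\Lambda$ large.
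\end{proof}

\section{Relaxation and $\Gamma$-convergence of the minimal energies}\label{sec:minimal}

In this section $s=n-1$, so that $\theta=\frac14$, and $\A=\A_j$ with $j\ge j_0$. We cut out the saturated cells as follows. If $H=\bigcup_iQ(y_i,r_i)$ with $\sum_ir_i^{n-1}<\infty$, then $H$ has perimeter at most $C\sum_ir_i^{n-1}$. Hence, if $w\in C^1(\overline\Omega;V_j)$ satisfies $\A w=0$ on $\Omega\setminus H$, then
\begin{equation}\label{eq:cut}
\tilde w=w\chi_{\Omega\setminus H}\ \text{ is strain free,}\qquad\Ha^{n-1}(J_{\tilde w})\le C\sum_ir_i^{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
(i) By a diagonal argument we may assume that $u\in C_c^\infty(\Omega;V_j)$. We apply Theorem~\ref{thm:lusin} to $e=\A u$ with $\delta<1$, and then \eqref{eq:cut} to $w=u-v$. We obtain a strain free field $\tilde w$ with
\begin{equation}\label{eq:wtilde}
\Ha^{n-1}(J_{\tilde w})\le C\delta,\qquad\|\tilde w-u\|_{L^1}\le\|v\|_{L^1}+|H|\,\|u\|_{L^\infty}\le C(u)\,\delta.
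\end{equation}

(ii) Fix $\varphi\in C^\infty(\R;[0,1])$ with $\varphi=0$ on $(-\infty,-1]$ and $\varphi=1$ on $[1,\infty)$, and fix $\phi\in C_c^\infty(\R^n)$ with $\phi=1$ on $\Omega$. For $0<r<1$ let $u^r(x)=\varphi(x_n/r)a$. By Lemma~\ref{lem:split}, the field $\phi\,\A u^r$ is a sum of at most $Cr^{1-n}$ atoms of size $r$ and amplitude $C|a|/r$. Their doubled cells have bounded overlap and lie in the slab $\{|x_n|\le4r\}$. We apply Proposition~\ref{prop:iterate} to each atom and add the results. This gives a field $v$ supported in the slab, and cubes contained in the slab, such that $\A(u^r-v)=0$ in $\Omega$ outside the cubes and
\[
\|u^r-v\|_{L^\infty}\le C_2\Lambda|a|,\qquad\sum_ir_i^{n-1}\le C\Lambda^{-1/4}.
\]
For $K\ge C_2|a|$ we take $\Lambda=K/(C_2|a|)$ and apply \eqref{eq:cut} to $w=u^r-v$. The resulting fields satisfy both asserted bounds. They agree with $u$ outside the slab and therefore converge to $u$ in $L^1$ as $r\to0$.

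(iii) Let $u_k$ be given by (i) for $u^0(x)=\exp(x_1)\,a$ with $a\ne0$. Suppose that for infinitely many $k$ there is $\pi_k\in\Nu$ such that $E_k=\{u_k=\pi_k\}$ has measure greater than $\delta$. Then $\int_{E_k}|\pi_k-u^0|\dd x\to0$, so $\pi_k$ is uniformly bounded on sets of measure $\delta/2$. A subsequence converges uniformly to a polynomial $\pi$, and $\int_{E_k}|\pi-u^0|\dd x\to0$. This is impossible, since $\pi\ne u^0$ almost everywhere. Thus $u=u_k$ has the first two properties for large $k$.

Suppose that $\delta\le\frac12$ and that $u=\sum_i\pi_i\chi_{P_i}$ for a Caccioppoli partition $\{P_i\}_i$ and rigid fields $\pi_i$. We may assume that the $\pi_i$ are pairwise different. By the structure theorem for Caccioppoli partitions \cite[Theorem 4.17]{AFP}, $\Ha^{n-1}$-almost every point of $\partial^*P_i\cap\Omega$ lies on the boundary of exactly one other set $P_l$. By Lemma~\ref{lem:small}, $\pi_i\ne\pi_l$ at $\Ha^{n-1}$-almost every such point. Since $|P_i|\le\delta$, the relative isoperimetric inequality gives
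\[
2\delta\ge2\Ha^{n-1}(J_u)\ge\sum_i\Ha^{n-1}(\partial^*P_i\cap\Omega)\ge c\sum_i|P_i|=c,
\]
which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Let $\tilde E''$ be the $\Gamma$-upper limit of $\{\tilde E_\varepsilon\}_\varepsilon$. It is lower semicontinuous and the energies are nonnegative, so it suffices to show that $\tilde E''(u)=0$ for $u\in C_c^\infty(\Omega;V_j)$. Let $w=u-v$ be as in the proof of Theorem~\ref{thm:collapse}\,(i). The set $\{|\A w|\ge\delta\}$ is compact and is covered by the open cubes $Q(y_i,r_i)$. Let $H'$ be the union of a finite subcover, and put
\[
\varphi_\varepsilon=\min\{\dist(\cdot,H')/\varepsilon,1\},\qquad u_\varepsilon=\varphi_\varepsilon w,\qquad g_\varepsilon=\A(\nabla\varphi_\varepsilon)w.
\]
Then $|\A u_\varepsilon-g_\varepsilon|=\varphi_\varepsilon|\A w|\le\delta$. The eigendeformation $g_\varepsilon$ vanishes outside the $\varepsilon$-neighborhood of the boundaries of finitely many of the cubes. As $f\le1$, it follows that
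\[
\limsup_{\varepsilon\to0}E_\varepsilon(u_\varepsilon,g_\varepsilon)\le\delta^p+C\sum_ir_i^{n-1}\le C\delta.
\]
The fields $u_\varepsilon$ converge in $L^1$ to $w_\delta=w\chi_{\Omega\setminus H'}$, so $\tilde E''(w_\delta)\le C\delta$. As in \eqref{eq:wtilde}, $w_\delta\to u$ in $L^1$ for $\delta\to0$. Hence $\tilde E''(u)=0$.
\end{proof}

\end{document}
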